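\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cM}{\mathscr M}
\newcommand{\cP}{\mathscr P}
\newcommand{\cW}{\mathscr W}
\newcommand{\cO}{\mathscr O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
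\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Large deviations for local solubility over toric bases]{On large deviations for local solubility in families over toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For an arbitrary fibration over a toric variety over a number field, we find the order of magnitude of the number of fibres that are insoluble at few places. This sharpens and extends a theorem of Park--Sofos over $\P^n_\Q$. Their Poisson law becomes a mixture of Poisson laws, whose rate function can have phase transitions and need not be convex.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In $1990$ Serre \cite{Serre} bounded the number of soluble conics in a family, and in $2016$ Loughran--Smeets \cite{LS} extended his bound to all fibrations over $\P^n$. Here a \emph{fibration} is a dominant morphism $f:V\to X$ of smooth projective varieties over a number field $K$ whose generic fibre is geometrically integral. For $x\in X(K)$ let
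$$\omega_f(x):=\#\{\text{places }v\text{ of }K: f^{-1}(x)(K_v)=\emptyset\}.$$
Each prime divisor $D$ of $X$ carries an invariant $\Delta_D\in[0,1]$, recalled in Definition \ref{def:delta}, and one puts $\Delta(f)=\sum_D\Delta_D$. Loughran--Smeets showed that $\omega_f$ vanishes at $O(B^{n+1}(\log B)^{-\Delta(f)})$ points of $\P^n(K)$ of height at most $B$. They conjectured that this is sharp under mild hypotheses. The conjecture is known for special families, see for example \cite{LM} and the references in \cite{LRS}. For general $f$, Park--Sofos \cite[Theorem 1.1]{PS} considered the weaker property
\begin{equation}\label{property}
\omega_f(x)\leq\epsilon\log\log H(x).
\end{equation}
For $X=\P^n_\Q$ and $0<\epsilon<\Delta(f)$ they proved that the number of points of height at most $B$ that satisfy it is
\begin{equation}\label{PS}
B^{n+1}(\log B)^{\epsilon-\Delta(f)-\epsilon\log(\epsilon/\Delta(f))+o(1)}.
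\end{equation}

Less is known over other bases. For a split toric variety over $\Q$ with $-K_X$ globally generated, Huang \cite[Theorem 1.6]{Huang} showed that the proportion of everywhere locally soluble fibres is $O((\log\log B)^{-\Delta(f)})$. Loughran--Rome--Sofos \cite{LRS} predicted a saving of $(\log B)^{\Delta(f)}$ under a geometric hypothesis, and found examples over $\P^1\times\P^1$ and $(\P^1)^3$ where the hypothesis fails and powers of $\log\log B$ appear. Mitankin--Sch\"afer--Schindler--Wilsch \cite{MSSW} obtained asymptotics for certain fibre products over split toric bases, provided that a certain integral converges. They raised the question of what happens when it diverges.

We determine the order of magnitude in the problem of Park--Sofos for every fibration over every toric variety. From now on $X$ is a smooth projective equivariant compactification of a non-trivial torus $T$ over $K$, not necessarily split. Let $L$ be a big line bundle and $H$ an associated height, normalised relative to $K$. Let $a$ be the least real number for which $aL+K_X$ lies in the effective cone, and put
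$$\cC:=\{\gamma\in\Pic(X)_\R^\vee:\ \gamma\cdot D\geq0\text{ for all effective }D,\ \ \gamma\cdot(aL+K_X)=0\},\qquad b:=\dim\cC.$$
By Batyrev--Tschinkel \cite{BT2}, the number of points of $T(K)$ of height at most $B$ has order $B^a(\log B)^{b-1}$. For a non-zero face $F$ of the polyhedral cone $\cC$ define
$$\Delta_F:=\sum_{D\text{ not identically zero on }F}\Delta_D .$$
If $L=-K_X$ or $X=\P^n$ then $\Delta_\cC=\Delta(f)$. Given $0<\epsilon<\Delta_\cC$ and a flag $\cF=(F_1\subset\dots\subset F_b)$ of faces with $\dim F_j=j$, let
\begin{equation}\label{beta}
\beta_\cF:=\min_{0<\tau\leq1}\Big(\max_{1\leq j\leq b}\big\{j-1-(1-\tau)\Delta_{F_j}\big\}-\epsilon\log\tau\Big).
\end{equation}
The function being minimised is strictly convex and increases near $1$, so it has a unique minimiser $\tau<1$. Call $j$ \emph{active} if it attains the maximum at this $\tau$, and let $m$ be the number of active indices. Put $\nu_\cF:=m-2$ if $\tau\Delta_{F_j}-\epsilon$ takes both positive and negative values at the active indices, and $\nu_\cF:=m/2-1$ otherwise.

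\begin{theorem}\label{thm:main}
Let $f:V\to X$ be any fibration. There is a thin set $Z_0\subset X(K)$ such that for every thin set $Z\supset Z_0$ and every fixed $0<\epsilon<\Delta_\cC$ we have, as $B\to\infty$,
$$\#\{x\in X(K)\setminus Z: H(x)\leq B,\ \eqref{property}\}\asymp B^a\max_{\cF}\,(\log B)^{\beta_\cF}(\log\log B)^{\nu_\cF}.$$
\end{theorem}

For $X=\P^n$ one has $b=1$ and thin sets are negligible \cite[\S13.1]{SerreMW}. We then obtain \eqref{PS} with $(\log B)^{o(1)}$ replaced by its exact order $(\log\log B)^{-1/2}$. In general the analogue of \eqref{PS} is false. It corresponds to keeping only the term $j=b$ in \eqref{beta}, whose minimiser is $\epsilon/\Delta_\cC$. It therefore gives the right power of $\log B$ if and only if
$$(1-\epsilon/\Delta_\cC)(\Delta_\cC-\Delta_F)\leq b-\dim F\quad\text{for every non-zero face }F.$$

\subsection{Connection to Poisson mixtures}
Write $\Pi(\lambda,k):=\e^{-\lambda}\sum_{0\leq j\leq k}\lambda^j/j!$ for the distribution function of a Poisson variable with mean $\lambda$. The logarithmic heights of a point $x$ with respect to all line bundles define, up to $O(1)$, a class $\gamma\in\Pic(X)^\vee_\R$. For most points of height at most $B$ this class lies near the polytope $\cC_B:=\{\gamma\in\cC:\gamma\cdot L=\log B\}$. We shall see that, once $\gamma$ is given, the lower tail of $\omega_f(x)$ resembles that of a Poisson variable with mean
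$$\lambda(\gamma):=\sum_D\Delta_D\log(1+\gamma\cdot D).$$
This leads us to compare
$$N_Z(B,k):=\#\{x\in X(K)\setminus Z:H(x)\leq B,\ \omega_f(x)\leq k\}
\quad\text{and}\quad
\cM(B,k):=B^a\int_{\cC_B}\Pi(\lambda(\gamma),k)\,\mathrm d\gamma,$$
where $\mathrm d\gamma$ is $(b-1)$-dimensional Lebesgue measure (a point mass if $b=1$). Theorem \ref{thm:main} will follow from a comparison that holds for all $k$.

\begin{theorem}\label{thm:uniform}
Let $f:V\to X$ be any fibration. There are a thin set $Z_0\subset X(K)$ and an integer $k_0$ such that for every thin set $Z\supset Z_0$ and all large $B$ we have, uniformly in the integer $k\geq0$,
$$N_Z(B,k)\ll\cM(B,k)\ll N_Z(B,k+k_0).$$
\end{theorem}

At the extreme $k=0$ this gives the following.

\begin{corollary}\label{cor}
Let $\beta_0$ be the maximum of $\dim F-1-\Delta_F$ over the non-zero faces of $\cC$, and let $m_0$ be the largest size of a chain of faces that attain it. For every thin set $Z\supset Z_0$ and all large $B$,
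$$N_Z(B,0)\ll B^a(\log B)^{\beta_0}(\log\log B)^{m_0-1}\ll N_Z(B,k_0).$$
\end{corollary}

Thus the Loughran--Smeets bound extends to all toric bases, with no convergence hypothesis, and it is attained once a bounded number of insoluble places is allowed. In the two examples of \cite{LRS} mentioned above it gives the true orders $B\log\log B/\log B$ and $B(\log\log B)^2$. It also proves the upper bound predicted in \cite{LRS} for toric bases. Indeed, under the hypotheses made there, $L=-K_X$, each $\Delta_D<1$, and either $b=1$ or the divisors with $\Delta_D>0$ are linearly independent in $\Pic X$. Hence $\Delta(f)-\Delta_F<b-\dim F$ for every proper non-zero face.

\begin{remark}
Let $g$ be a product of four distinct monic linear factors over $\Q$. Consider the conics $y^2+z^2=g(t_1)g(t_2)$ over $\P^1\times\P^1$ with $L=-K_X$. Both rays of $\cC$ have $\Delta_F=2$, while $\Delta_\cC=4$. The count in Theorem \ref{thm:main} has order
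$$B\cdot\begin{cases}
(\log B)^{\epsilon-2-\epsilon\log(\epsilon/2)}(\log\log B)^{-1/2},&0<\epsilon<1,\\
(\log B)^{\epsilon\log2-1},&1\leq\epsilon\leq2,\\
(\log B)^{\epsilon-3-\epsilon\log(\epsilon/4)}(\log\log B)^{-1/2},&2<\epsilon<4.
\end{cases}$$
Next consider $y^2+z^2=\prod_{i=1}^{8}(t_1+i)\prod_{j=1}^{12}(t_2+t_3+j)$ over $(\P^1)^3$. The sequences $(\Delta_{F_j})$ are $(4,10,10)$, $(6,6,10)$ and $(6,10,10)$. For $\epsilon<8/3$ the exponent of $\log B$ is
$$\epsilon-4-\epsilon\log(\epsilon/4)+\max\{0,\ \epsilon\log(3/2)-1\},$$
which is not concave at $\epsilon=1/\log(3/2)$. The rate function is then not a Legendre transform, so the G\"artner--Ellis theorem used in \cite{PS} cannot produce it.
\end{remark}

\begin{remark}
The thin set is necessary, as it is in \cite{BLS}. For $y^2-t_1z^2=g(t_2)$ one has $\beta_0=-1$, but each square value of $t_1$ gives $\gg B$ soluble fibres.
\end{remark}

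One would like to take $k_0=0$. For $X=\P^n$ and $k=0$ this is predicted by \cite[Conjecture 1.6]{LS}, provided that some fibre is everywhere locally soluble and that every fibre in codimension one has a component of multiplicity one. In that form, which is the one quoted in \cite{PS}, it cannot be done.

\begin{proposition}\label{prop:counter}
There is a fibration $f:V\to\P^1_\Q$, all of whose fibres have a component of multiplicity one, such that $\{x\in\P^1(\Q):\omega_f(x)=0\}$ is finite and non-empty.
\end{proposition}

This is a defect of the formulation. Loughran--Matthiesen \cite{LM} already ask for a \emph{smooth} everywhere locally soluble fibre, and the proposition shows that this is a stronger requirement. We neither prove nor disprove the conjecture so amended, and we do not obtain leading constants.

\begin{remark}
We pass to Cox coordinates, as Salberger \cite{Sal} did for split varieties, and compare the insoluble primes with independent variables in the manner of Kubilius \cite{Kub}. The local densities are relative versions of those in \cite{LSo,PS}. The new difficulty is that the main contribution may come from boxes whose short sides are bounded while the long ones are powers of $B$. Such a box has no useful level of distribution. We replace the coordinates by $p$-adically random ones one scale at a time, keeping the shorter ones fixed. The densities then depend on number fields that vary with the fixed coordinates. This is where thin sets and Siegel zeros enter, and it makes our implied constants ineffective.
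\end{remark}

\section{Prerequisites}
Implied constants may depend on $K,X,f,H$, on the thin set under consideration and on parameters described as fixed, but never on $k$. The norm of an ideal $\q$ is written $|\q|$.

\subsection{Geometric prerequisites}
\begin{definition}\label{def:delta}
For a prime divisor $D\subset X$, let the absolute Galois group of $K(D)$ act through a finite quotient $\Gamma$ on the geometric components of multiplicity one of the fibre of $f$ over the generic point of $D$. Then $\Delta_D$ is the proportion of elements of $\Gamma$ that fix none of these components.
\end{definition}

We use standard facts on toric varieties from \cite{BT1,Cox}. Let $E/K$ be a finite Galois extension splitting $T$, and let $n_\rho$ be the primitive generators of the rays of the fan. Index the Galois orbits of rays by $I=\{1,\dots,r\}$. The $i$-th orbit gives a boundary divisor $D_i$ and a field $E_i\subset E$, the field of definition of a chosen ray in it. The $D_i$ generate the effective cone and $-K_X=\sum D_i$. Write $aL+K_X=\sum e_iD_i$ with $e_i\geq0$.

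For $u\in\R^I$ put $u_\rho=u_i/[E_i:K]$ when $\rho$ lies in the $i$-th orbit, and let $n(u)=\sum_\rho u_\rho n_\rho$ and $|u|=\sum_iu_i$. The map $\gamma\mapsto(\gamma\cdot D_i)_i$ gives the identifications
\begin{equation}\label{cone}
\cC=\Big\{u\in\R_{\geq0}^I:n(u)=0,\ \sum e_iu_i=0\Big\},\qquad\cC_B=\{u\in\cC:|u|=a\log B\}.
\end{equation}

Let $\A$ be the affine space over $K$ with $\A(K)=\prod_iE_i$. A point $y=(y_i)$ has conjugate coordinates $y_\rho\in E$. The map $\pi(y)=\prod_\rho n_\rho(y_\rho)\in T$ extends to a torsor $\pi:U\to X$ under a torus $G$. The complement of $U$ in $\A$ has codimension at least $2$, and $G$ acts linearly on each factor of $\A$. For a prime divisor $D$, the set $\pi^{-1}(D)$ is cut out by an irreducible polynomial $\Phi_D$. Let $I_D$ be the set of $i$ such that $\Phi_D$ depends on $y_i$. Every monomial $\prod y_\rho^{m_\rho}$ of $\Phi_D$ defines a divisor linearly equivalent to $D$, so $\gamma\cdot D=\sum m_\rho u_\rho$. Hence
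\begin{equation}\label{degree}
\gamma\cdot D\asymp\max_{i\in I_D}u_i\qquad(\gamma=u\in\cC).
\end{equation}

Put $\Lambda=\prod_i\cO_{E_i}$, $d_i=[E_i:\Q]$ and $\mathfrak N(y)=\prod_i|N_{E_i/\Q}(y_i)|$. Fix $\Z$-bases of the $\cO_{E_i}$ and let $\|\cdot\|$ be the resulting maximum norm. For $u\in\R^I_{\geq0}$, call $y\in\Lambda$ \emph{$u$-balanced} if every complex conjugate of $y_i$ has modulus $\asymp\e^{u_i/d_i}$, with fixed implied constants.

\begin{lemma}\label{lem:height}
\textup{(1)} There are $c>0$ and a finite set $\mathscr T\subset T(K)$ with the following property. Every $x\in T(K)$ equals $t_0\pi(\eta y)$ for some $t_0\in\mathscr T$, $\eta\in\Lambda^\times$, $u\in\Z_{\geq0}^I$ and $u$-balanced $y$ such that
$$a\log H(x)\geq|u|+c\log\|\eta\|+c\dist(u,\cC)-O(1).$$
\textup{(2)} Fix $d_*\geq 1$. Let $u\in\cC$ and let $y$ be $u$-balanced with $d^2\nmid\mathfrak N(y)$ for all $d>d_*$. Then $a\log H(\pi(y))\leq|u|+O(1)$, and $\pi(y)$ determines the ideal $y\Lambda$ up to $O(1)$ possibilities.
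\end{lemma}

\begin{proof}
Let $\varphi_\rho$ be the function that is linear on the cones of the fan, equals $1$ at $n_\rho$ and vanishes at the other generators. Then $\varphi_\rho\geq0$, $\nu=\sum_\rho\varphi_\rho(\nu)n_\rho$ and $\sum_\rho\varphi_\rho(\nu)\asymp\|\nu\|$. For a place $v$ of $E$ let $\nu_v(x)$ be the real cocharacter $\chi\mapsto-[E:K]^{-1}\log|\chi(x)|_v$. The sum $\sum_v\varphi_\rho(\nu_v(x))$ is a logarithmic height attached to the divisor of $\rho$. Its finite part is $[E:K]^{-1}\log|\mathfrak a_\rho|$, where $\mathfrak a_\rho$ is the integral ideal of $E$ whose exponent at $v$ is $\varphi_\rho(\chi\mapsto\mathrm{ord}_v\chi(x))$.

Suppose that $y$ is $u$-balanced and that the fractional ideals $y_\rho^{-1}\mathfrak a_\rho$ lie in a fixed finite set. Since $aL=\sum(1+e_i)D_i$, we then have
\begin{equation}\label{height}
a\log H(x)=|u|+\sum e_iu_i+\Theta+O(1),\qquad\Theta\asymp\sum_{v\mid\infty}\|\nu_v(x)\|.
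\end{equation}
For $v\mid\infty$ we also have $\nu_v(\pi(y))=-c_vn(u)+O(1)$, where the numbers $c_v=[E_v:\R]/[E:\Q]$ sum to $1$.

(1) For the chosen ray $\rho$ in the $i$-th orbit, $\mathfrak a_\rho$ is invariant under $\mathrm{Gal}(E/E_i)$. Up to a bounded factor supported on ramified primes, it is therefore extended from $E_i$. Finiteness of the class number and Dirichlet's unit theorem now provide $u$ and $y$ as above. The element $x/\pi(y)$ lies in one of finitely many cosets of the finitely generated group of those $t\in T(K)$ with $\nu_v(t)=0$ for all finite $v$.

Choose a homomorphism of tori $s:T\to\pi^{-1}(T)$ and $l\geq1$ with $\pi(s(t))=t^l$. Then $x=t_0t^l\pi(y)$, with $t$ in that group and $t_0$ in a finite set, and $\eta=s(t)$ lies in $\Lambda^\times$. For $v\mid\infty$ we have $\nu_v(x)=l\nu_v(t)-c_vn(u)+O(1)$, while $\sum_{v\mid\infty}\nu_v(t)=0$. Hence
$$1+\Theta\gg1+\|n(u)\|+\sum_{v\mid\infty}\|\nu_v(t)\|\gg\|n(u)\|+\log\|\eta\|.$$
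As \eqref{cone} is polyhedral, $\dist(u,\cC)\ll\|n(u)\|+\sum e_iu_i$, and the claim follows from \eqref{height}.

(2) Let $x=\pi(y)$. If $v$ lies over a prime $p>d_*$ that is unramified in $E$, then $\sum_\rho\mathrm{ord}_v(y_\rho)\leq1$, so $\mathrm{ord}_v(\mathfrak a_\rho)=\mathrm{ord}_v(y_\rho)$ for all $\rho$. At the remaining finite places both sides are bounded. Thus the ideals $y_\rho^{-1}\mathfrak a_\rho$ lie in a finite set, and \eqref{height} holds with $\Theta=O(1)$.
\end{proof}

Choose a finite set $\mathscr D$ of prime divisors, containing the $D_i$, away from which $f$ is smooth with geometrically integral fibres. Each $D\in\mathscr D$ has a smooth dense open subset $D^\circ$, meeting no other member of $\mathscr D$, over which $f$ is flat. After shrinking $D^\circ$, the smooth locus of $f^{-1}(D^\circ)\to D^\circ$ factors, with geometrically integral fibres, through a finite \'etale and possibly empty cover $D'\to D^\circ$. Spread these data out away from a finite set $S$ of primes. For $\p\notin S$ define $\Omega_\p^-\subset\Omega_\p^+\subset\Lambda/\p^2\Lambda$ as follows, where $\bar y$ denotes reduction modulo $\p$.
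\begin{itemize}
\item $y\notin\Omega_\p^+$ means that either $\p\nmid\prod_{D\in\mathscr D}\Phi_D(y)$, or $\pi(\bar y)$ lies in some $D^\circ$ and lifts to $D'(\F_\p)$.
\item $y\in\Omega_\p^-$ means that $\pi(\bar y)$ lies in some $D^\circ$, does not lift to $D'(\F_\p)$, and $\mathrm{ord}_\p\Phi_D(y)=1$.
\end{itemize}

\begin{lemma}[Loughran--Smeets]\label{lem:local}
After enlarging $S$ and shrinking the $D^\circ$, for all $\p\notin S$ and $y\in\Lambda\cap U(K)$ we have
$$y\in\Omega_\p^-\ \Longrightarrow\ f^{-1}(\pi(y))(K_\p)=\emptyset\ \Longrightarrow\ y\in\Omega_\p^+.$$
\end{lemma}

\begin{proof}
The second implication follows from the Lang--Weil estimates and Hensel's lemma. The first is \cite[Theorem 2.8]{LS}. That theorem says that, for large $\p$, a fibre has no $K_\p$-point if its base point meets $\bigcup\mathscr D$ transversally, outside a fixed set of codimension $2$, at a point whose fibre has no geometrically integral open subscheme.
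\end{proof}

For $J\subset I$ write $y=(y',y_J)$, where $y'$ consists of the $y_i$ with $i\notin J$, and correspondingly $\A=\A'\times\A_J$ and $\Lambda=\Lambda'\times\Lambda_J$. For $y'\in\Lambda'$ let $\sigma_\p^\pm(y')$ be the density of the $y_J\in\Lambda_J/\p^2\Lambda_J$ with $(y',y_J)\in\Omega_\p^\pm$. Put
$$\Delta_J:=\sum_{D:\ I_D\cap J\neq\emptyset}\Delta_D .$$

\begin{lemma}\label{lem:slice}
For each non-empty $J\subset I$ there exist a non-zero polynomial $R_J$ on $\A'$ with $G$-stable zero set, finitely many irreducible $G$-equivariant finite \'etale covers $C$ of $\{R_J\neq0\}$, and rational numbers $c_C$ with $\sum_Cc_C=\Delta_J$, with the following property. The polynomial $R_J$ is integral on $\Lambda'$. If $y'\in\Lambda'$ and $\p\nmid R_J(y')$, then $\p\notin S$, the prime $\p$ is unramified over $\Q$, the fibres $C_{y'}$ are \'etale at $\p$, and
$$\sigma_\p^\pm(y')=\frac1{|\p|}\sum_Cc_C\,\#C_{y'}(\F_\p)+O(|\p|^{-3/2}),\qquad\sigma_\p^\pm(y')\leq\min\Big\{\frac12,\frac\kappa{|\p|}\Big\},$$
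where $\kappa$ is a constant.
\end{lemma}

\begin{proof}
Let $I_D\cap J\neq\emptyset$ and expand $\prod_{1\leq i\leq\deg D'}(1-t/i)=\sum_jc_jt^j$. When $t$ is the number of rational points in a fibre of $D'\to D^\circ$, this polynomial detects $t=0$. Give each connected component $D''$ of the $j$-th fibre power of $D'\to D^\circ$ the weight $c_j$. The weighted number of $\F_\p$-points of the $D''$ above a point of $D^\circ(\F_\p)$ is then $1$ if the point does not lift to $D'(\F_\p)$, and $0$ otherwise. By Burnside's lemma the weights sum to $\Delta_D$.

Since $G$ is connected, $\widetilde D=D''\times_XU$ is smooth and irreducible. It dominates $\A'$ because $\Phi_D$ depends on $y_J$. Let $C$ be the normalisation of $\A'$ in $\widetilde D$ and let $c_C$ be the weight of $D''$. The action of $G$ passes to $C$, as normalisation commutes with smooth base change. The generic fibre of $\widetilde D\to C$ is geometrically integral of dimension $l-1$, where $l=\dim\A_J$.

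Let $W$ be the union of $\A\setminus U$, all the sets $\pi^{-1}(D\setminus D^\circ)$ and, for each $D$ with $I_D\cap J\neq\emptyset$, the locus where $\Phi_D$ and its derivatives in $y_J$ vanish. This set is $G$-stable and has codimension at least $2$. Consider the geometric points $y'$ of $\A'$ at which all of the following hold:
\begin{itemize}
\item $\dim W_{y'}\leq l-2$, and $\Phi_D(y')\neq0$ for each $D\in\mathscr D$ with $I_D\cap J=\emptyset$;
\item every $C$ is \'etale over $y'$;
\item the fibres of every $\widetilde D\to C$ above $y'$ are geometrically integral of dimension $l-1$.
\end{itemize}
Their complement is constructible, $G$-stable and not dense. Over $E$ the ideal of its closure contains an eigenvector of the torus $G$. Let $R_J$ be the product of the conjugates of such an eigenvector.

The listed properties hold on $\{R_J\neq0\}$ modulo all but finitely many primes. Multiply $R_J$ by an integer that clears denominators and is divisible by all primes up to a large bound. The points of $W$ contribute $O(|\p|^{-2})$ to $\sigma_\p^\pm(y')$. Outside $W$, a proportion $1-1/|\p|$ of the lifts of each residue class in $\Omega^+_\p$ lie in $\Omega^-_\p$, with $y'$ held fixed. Therefore
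$$\sigma_\p^\pm(y')=|\p|^{-l}\sum_{\widetilde D}c_C\,\#\widetilde D_{y'}(\F_\p)+O(|\p|^{-2}).$$
The Lang--Weil estimates for the fibres of $\widetilde D\to C$ finish the proof.
\end{proof}

Let $R_\emptyset$ be an integral multiple of $\prod_{D\in\mathscr D}\Phi_D$ by a non-zero constant, and put $R=\prod_{J\subset I}R_J$. After scaling, $N_{K/\Q}R$ has integer coefficients in the coordinates of $\Lambda$. Call $y'\in\A'(K)$ \emph{generic} if $R_J(y')\neq0$ and each $C_{y'}$ is the spectrum of a field $K(C_{y'})$. Call $y\in\A(K)$ \emph{generic} if $y'$ is generic for every $J\subset I$.

\begin{lemma}\label{lem:thin}
The non-generic points form a thin subset of $\A(K)$. Those that lie in $\pi^{-1}(T)$ are mapped by $\pi$ into a thin subset of $T(K)$.
\end{lemma}

\begin{proof}
The points at which an irreducible finite cover has a reducible fibre form a thin set \cite[\S3.3]{SerreT}, which gives the first claim. The set $\{R\neq0\}$ is the preimage of a dense open subset of $T$. Over it, the covers $C\times\A_J$ are irreducible and $G$-equivariant. They descend along $\pi$ to irreducible covers with the same fibres, which gives the second claim.
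\end{proof}

\subsection{Analytic prerequisites}
We begin with a form of the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}.

\begin{lemma}\label{lem:fund}
For each $\kappa'>1$ there is $s_0$ with the following property. Let $w\geq2$, let $(A_p)_{p\leq w}$ be events indexed by primes, and let $0\leq g_p\leq\min\{1-1/\kappa',\kappa'/p\}$. The probability that no $A_p$ occurs differs from $\prod_p(1-g_p)$ by at most
$$\frac12\prod_p(1-g_p)+\sum_{d\leq w^{s_0},\ d\mid\prod_{p\leq w}p}\Big|\Pb\Big[\bigcap_{p\mid d}A_p\Big]-\prod_{p\mid d}g_p\Big|.$$
\end{lemma}

Next we need Mertens' theorem with uniformity in the field.

\begin{lemma}\label{lem:mertens}
Fix $A\geq1$. To each $w\geq3$ one can attach at most one quadratic field $Q_w$, whose ramified primes have product $q_w$, such that the following holds. Let $K'$ be a number field of degree at most $A$ and absolute discriminant at most $w^A$. For all $w'\geq w$ the difference
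$$\sum_{w<|\mathfrak P|\leq w'}\frac1{|\mathfrak P|}-\log\frac{\log w'}{\log w},$$
where $\mathfrak P$ runs over the primes of $K'$, is $O(1)$ unless $Q_w\subset K'$. In that case its modulus is at most $\delta\log q_w+O_\delta(1)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
As the degree is bounded, $\sum_{|\mathfrak P|\leq t}1/|\mathfrak P|=\log\zeta_{K'}(1+1/\log t)+O(1)$ for $t\geq3$. For $1<s\leq2$ the Hadamard factorisation gives
$$\frac{\zeta_{K'}'}{\zeta_{K'}}(s)+\frac1{s-1}=\sum_\varrho\Re\frac1{s-\varrho}+O(\log w),$$
where $\varrho$ runs over the non-trivial zeros and all terms of the sum are positive. Put $s_1=1+1/\log w$. The modulus of the difference in the lemma is at most $O(1)+\int_1^{s_1}\sum_\varrho\Re(s-\varrho)^{-1}\,\mathrm ds$. Since $\zeta_{K'}'(s_1)<0$, the sum over $\varrho$ is $O(\log w)$ at $s=s_1$. Fix a small $c>0$. If $|1-\varrho|\geq c/\log w$ then $\Re(s-\varrho)^{-1}\ll\Re(s_1-\varrho)^{-1}$ for $1<s\leq s_1$, so these zeros contribute $O(1)$.

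Stark \cite[Lemmas 3 and 8]{Stark} proved that, for $c$ small in terms of $A$, at most one zero remains. It is real and simple, and it is a zero of the zeta function of a quadratic subfield. By the Landau--Page theorem at most one quadratic field $Q_w$ of absolute discriminant at most $w^A$ has such a zero $\varrho$. By Siegel's theorem $1-\varrho\gg_\delta q_w^{-\delta}$; see \cite[\S\S14, 21]{Dav} for both results. The contribution of this zero is at most $\log(2/(1-\varrho))$.
\end{proof}

\begin{lemma}\label{lem:mean}
Fix $A\geq1$. Let $J\neq\emptyset$, let $w''\geq w'\geq w\geq3$, and let $y'\in\Lambda'$ be generic with $\|y'\|\leq w^A$. Call $y'$ \emph{$w$-exceptional} if some $K(C_{y'})$ contains $Q_w$. If it is not, then
$$\sum_{\substack{w'<|\p|\leq w''\\ \p\nmid R_J(y')}}\sigma_\p^\pm(y')=\Delta_J\log\frac{\log w''}{\log w'}+O(1).$$
If it is, then $q_w\mid N_{K/\Q}R_J(y')$ and the error has modulus at most $\delta\log q_w+O_\delta(1)$ for every $\delta>0$.
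\end{lemma}

\begin{proof}
The fields $K(C_{y'})$ have bounded degree and are unramified outside the divisors of $N_{K/\Q}R_J(y')$. This gives the divisibility and bounds their discriminants by a fixed power of $w$, which is the power used to define $Q_w$. The number $\#C_{y'}(\F_\p)$ counts the primes of relative degree one above $\p$. Primes of higher degree contribute $O(1)$ to the sum in Lemma \ref{lem:mertens}, and so do the boundedly many divisors of $R_J(y')$ of norm exceeding $w$. Now combine Lemmas \ref{lem:slice} and \ref{lem:mertens}.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $\Psi\in\Z[z_1,\dots,z_l]$ have degree at most $d$ and coefficients of modulus at most $P$.

\textup{(1)} If $\Psi$ does not vanish identically on a product of finite sets, it is non-zero on a proportion at least $(d+1)^{-l}$ of that product.

\textup{(2)} Let $q$ be square-free and let $z$ be uniform on the integer points of any box $\prod_j[-Y_j,Y_j]$. Then $\Pb[q\mid\Psi(z)\neq0]\ll_{d,l}(P/q)^{1/(8d+8)}$.
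\end{lemma}

\begin{proof}
Part (1) follows by induction on $l$. For (2) we may assume that $Y=(q/P)^{1/(2d+2)}$ is large. Fix the variables with $Y_j\leq Y$. The resulting polynomial has coefficients $O(PY^d)$, and we may assume that it is non-zero. Then $q$ has a divisor $q'\geq Y$ such that the polynomial is non-zero modulo every $p\mid q'$. If some such $p$ is at least $Y^{1/2}$, the Schwartz--Zippel bound shows that the probability is $O(Y^{-1/2})$. Otherwise $q'$ has a divisor $q''\in[Y^{1/2},Y]$, and the probability is $\ll\prod_{p\mid q''}(d/p)\ll Y^{-1/4}$.
\end{proof}

\subsection{Probabilistic prerequisites}
Adding an independent Poisson variable of mean $t\geq0$ shows that
\begin{equation}\label{lip}
\e^{-t}\,\Pi(\lambda,k)\leq\Pi(\lambda+t,k)\leq\Pi(\lambda,k).
\end{equation}

\begin{lemma}\label{lem:bern}
Let $\xi$ be a sum of finitely many independent Bernoulli variables with means $\sigma_j\leq1/2$, where $\sum\sigma_j^2=O(1)$. Then $\Pb[\xi\leq k]\asymp\Pi(\sum\sigma_j,k)$ for all $k$.
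\end{lemma}

\begin{proof}
A Bernoulli variable of mean $\sigma$ is the minimum of $1$ and a Poisson variable of mean $-\log(1-\sigma)$, which gives the lower bound by \eqref{lip}. For the upper bound use \eqref{lip} and
\[\Pb[\xi=i]\leq\frac1{i!}\Big(\sum_j\frac{\sigma_j}{1-\sigma_j}\Big)^i\prod_j(1-\sigma_j).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:tilt}
Fix $0<\tau<1$ and $A\geq1$. For large $k$ and $0\leq\lambda\leq Ak$ we have
$$\Pi(\lambda,k)\ll\tau^{-k}\e^{-(1-\tau)\lambda}k^{-1/2}\exp(-|\tau\lambda-k|/\sqrt k).$$
The reverse inequality holds if $|\tau\lambda-k|\leq A\sqrt k$.
\end{lemma}

\begin{proof}
With $\mu=\tau\lambda$ we have $\tau^k\e^{(1-\tau)\lambda}\Pi(\lambda,k)=\sum_{i\leq k}\tau^{k-i}\e^{-\mu}\mu^i/i!$. By Stirling's formula the term $i=k$ gives the lower bound. The terms with $i<k/2$ total at most $\tau^{k/2}$. For the others there is $c>0$ such that
$$\e^{-\mu}\mu^i/i!\ll k^{-1/2}\e^{-c(\mu-i)^2/k}\ll k^{-1/2}\e^{-|\mu-k|/\sqrt k}\,\e^{(k-i)/\sqrt k},$$
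and it remains to sum a geometric series.
\end{proof}

\section{Approximating by the model, one scale at a time}

A random element of $\Lambda_J\otimes\widehat\Z$ is called \emph{$Y$-uniform} if its coordinates are independent and each is either uniform on at least $Y$ consecutive integers or Haar distributed on $\widehat\Z$. We write $\mu$ for Haar probability measure. An event defined modulo an ideal of norm $d\leq Y$ then has probability $1+O(d/Y)$ times its Haar measure.

\begin{lemma}[One scale]\label{lem:replace}
There is a constant $s$ with the following property. Let $w\geq2$, let $\q$ be an ideal with $|\q|\leq w$, and let $\cP$ be a set of primes of norm at most $w$. For $\p\in\cP$ let $\Omega_\p\subset\Lambda_J/\p^2\Lambda_J$ have density $\sigma_\p$, and assume that $\sigma_\p\leq\min\{1/2,\kappa/|\p|\}$ when $\p\nmid\q$. Put $\xi(z)=\#\{\p\in\cP:z\in\Omega_\p\}$. If $z$ is $w^s$-uniform, then for every class $z_0$ and every $k$,
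$$\Pb[z\equiv z_0\bmod\q,\ \xi(z)\leq k]\asymp\mu[z\equiv z_0\bmod\q,\ \xi(z)\leq k].$$
\end{lemma}

\begin{proof}
The class of $z$ modulo $\q^2$ decides whether $z\in\Omega_\p$ for $\p\mid\q$. We condition on this class throughout, and may thus assume that no prime of $\cP$ divides $\q$. Let $\mathfrak b$ be the product of the $\p\in\cP$ with $z\in\Omega_\p$, and put $\lambda=\sum\sigma_\p$. Under $\mu$ the mean of $\log|\mathfrak b|$ is $O(\log w)$. So we can fix $A\geq2$ with $\mu[|\mathfrak b|\leq w^A]\geq1/2$.

Let $\cP'\subset\cP$, and let $\m$ be a product of distinct primes of $\cP'$ with $|\m|\leq w^A$. We claim that
\begin{equation}\label{pattern}
\Pb[\text{the $\cP'$-part of }\mathfrak b\text{ is }\m]\asymp\prod_{\p\mid\m}\frac{\sigma_\p}{1-\sigma_\p}\prod_{\p\in\cP'}(1-\sigma_\p).
\end{equation}
We may assume that $\sigma_\p>0$ for $\p\mid\m$. Condition on $\m\mid\mathfrak b$, and let $A_p$ be the event that $z\in\Omega_\p$ for some $\p\in\cP'$ above $p$ with $\p\nmid\m$. Apply Lemma \ref{lem:fund} with $g_p=\mu[A_p]$. The remainders total $O(w^{O(1)-s})$, whereas $\prod(1-g_p)\gg w^{-O(1)}$. This proves \eqref{pattern} for large $s$.

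Take $\cP'=\cP$ and sum over $\m$. This gives $\Pb[\xi\leq k]\gg\mu[\xi\leq k,\ |\mathfrak b|\leq w^A]$. Both events on the right are decreasing in a family of independent Bernoulli variables, so they are positively correlated by Harris's inequality \cite{Harris}. The lower bound follows.

For the upper bound, the case $|\mathfrak b|\leq w$ is covered by \eqref{pattern}. Otherwise we use a device of Erd\H os \cite{Erdos}. Order $\cP$ by norm and let $\m$ be the shortest initial part of $\mathfrak b$ with $|\m|>w$. Then $|\m|\leq w^2$, and the last prime of $\m$ has norm in $(w^{1/(l+1)},w^{1/l}]$ for some integer $l\geq1$. Apply \eqref{pattern} with $\cP'$ the initial segment of $\cP$ that ends at this prime. The second product there is $\ll l^{\kappa}\e^{-\lambda}$. Insert the factor $\e^{-l}|\m|^{l/\log w}\geq1$ and note that
$$\sum_{\p\in\cP,\ |\p|\leq w^{1/l}}\frac{\sigma_\p}{1-\sigma_\p}|\p|^{l/\log w}\leq\sum_{\p\in\cP,\ |\p|\leq w^{1/l}}\frac{\sigma_\p}{1-\sigma_\p}\Big(1+\frac{2l\log|\p|}{\log w}\Big)\leq\lambda+O(1).$$
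Since $\m$ has at most $k$ prime factors, we get
$$\Pb[\xi\leq k,\ |\mathfrak b|>w]\ll\sum_{l\geq1}l^\kappa\e^{-l}\e^{-\lambda}\sum_{j\leq k}\frac{(\lambda+O(1))^j}{j!}\ll\Pi(\lambda,k).$$
Lemma \ref{lem:bern} completes the proof.
\end{proof}

For $\mathbf Y=(Y_i)_{i\in I}$ with all $Y_i\geq3$ put
$$\lambda_{\mathbf Y}:=\sum_D\Delta_D\log\log\max_{i\in I_D}Y_i .$$
In the next two proofs we relabel so that $Y_1\leq\dots\leq Y_r$, and write $Y_0=\e$, $J_i=\{i+1,\dots,r\}$ and $y^{(i)}=(y_1,\dots,y_i)$. Then
\begin{equation}\label{telescope}
\lambda_{\mathbf Y}=\sum_{0\leq i<r}\Delta_{J_i}\log\frac{\log Y_{i+1}}{\log Y_i}.
\end{equation}
We also fix $M\geq s$, large in terms of $S$, the bases of the $\cO_{E_i}$ and the polynomials $R_J$. For a set $\cW$ of primes let
$$\omega_\cW^\flat(y):=\#\{\p\notin S\cup\cW:y\in\Omega_\p^-\}.$$

\begin{lemma}[Upper bound in any box]\label{lem:upper}
Fix $\delta>0$ and $A\geq1$, and assume that $\sum_{\p\in\cW}1/|\p|\leq A$. Let $P\geq3$, and let $\alpha,g\in\Lambda$ satisfy $\|\alpha\|,\|g\|\leq P$ and $\mathfrak N(g)\neq0$. Let $z$ be uniform on $\{z\in\Lambda:\|z_i\|\leq Y_i\text{ for all }i\}$ and put $y=\alpha+gz$. Then
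$$\Pb[y\text{ is generic},\ \omega_\cW^\flat(y)\leq k]\ll P^\delta\,\Pi(\lambda_{\mathbf Y},k).$$
\end{lemma}

\begin{proof}
Put $P_i=\max\{P,Y_i\}$, so that $\|y^{(i)}\|\ll P_i^2$. For generic $y$, let $q(y)$ be the largest $q_{P_i}$ among those $0\leq i<r$ for which $y^{(i)}$ is $P_i$-exceptional, and let $q(y)=1$ if there is none. There are at most $r+1$ possible values, so we may restrict to $q(y)=q$. Then $q\mid N_{K/\Q}R(y)\neq0$. Moreover each $y^{(i)}$ is \emph{tame}, by which we mean that it is generic and that the error in Lemma \ref{lem:mean}, with $w=P_i$, has modulus at most $\delta\log q+O(1)$ for all $w''\geq w'\geq w$.

For $0\leq i<r$ put
$$w_i'=\max\{Pq,Y_i\}^M,\qquad w_i''=Y_{i+1}^{1/M}.$$
We keep only the indices with $w_i'<w_i''$. For these, let $\cP_i$ be the set of $\p\notin\cW$ with $w_i'<|\p|\leq w_i''$, and put
$$\xi_i=\#\{\p\in\cP_i:y\in\Omega_\p^-\},\qquad\lambda_i=\Delta_{J_i}\log\frac{\log w_i''}{\log w_i'}.$$
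The sets $\cP_i$ are disjoint and avoid $S$, and $g$ is invertible modulo their primes. By \eqref{telescope} we have $\sum\lambda_i=\lambda_{\mathbf Y}+O(1+\log\log Pq)$. We claim that for every class $z_0$ modulo $q$,
\begin{equation}\label{claim}
\Pb\Big[z\equiv z_0,\ \text{all }y^{(i)}\text{ are tame},\ \sum\xi_i\leq k\Big]\ll q^{r\delta}\,\Pb[z\equiv z_0]\,\Pi\Big(\sum\lambda_i,k\Big).
\end{equation}

We treat the retained indices in decreasing order. At index $i$, drop the tameness conditions with larger index. Condition on $y^{(i)}$ and on the Poisson variables introduced in earlier steps. The vector $z_{J_i}$, some of whose coordinates may already be Haar distributed, is $Y_{i+1}$-uniform. The ideal $\q=(qR_{J_i}(y^{(i)}))$ has norm at most $w_i'$. By Lemma \ref{lem:slice} we may therefore apply Lemma \ref{lem:replace} with $w=w_i''$ and $\cP=\bigcup_{j\leq i}\cP_j$. At the cost of a bounded factor, it lets us replace $z_{J_i}$ by a Haar distributed vector.

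No prime of $\cP_i$ divides $\q$. So $\xi_i$ is now a sum of independent Bernoulli variables with means $\sigma_\p^-(y^{(i)})$. It is independent of $z\bmod q$ and of the $\xi_j$ with $j<i$. By tameness its mean is within $\delta\log q+O(1)$ of $\lambda_i$. By Lemma \ref{lem:bern} and \eqref{lip}, at the cost of a factor $O(q^\delta)$ we may replace $\xi_i$ by a Poisson variable of mean $\lambda_i$ that is independent of everything else, including $y^{(i)}$. This completes the step. Only coordinates with $Y_j\geq q$ are ever replaced, so $\Pb[z\equiv z_0]$ changes by a bounded factor. This proves \eqref{claim}.

We sum \eqref{claim} over the classes that contain a point of the box with $q\mid N_{K/\Q}R(y)\neq0$. By the two parts of Lemma \ref{lem:poly}, their total probability is
$$\ll\Pb[q\mid N_{K/\Q}R(y)\neq0]\ll\min\{1,(P^{O(1)}/q)^c\}$$
for some constant $c>0$. By \eqref{lip} the probability in the lemma is thus
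$$\ll(Pq)^{(r+1)\delta}\min\{1,(P^{O(1)}/q)^c\}\,\Pi(\lambda_{\mathbf Y},k).$$
For small $\delta$ this is $\ll P^{O(\delta)}\Pi(\lambda_{\mathbf Y},k)$, and we may rescale $\delta$.
\end{proof}

Fix $A_0$ so large that for every $y$ in the box
$$\mathscr B(\mathbf Y):=\{y\in\Lambda:\|y_i-A_0Y_i\|\leq Y_i\text{ for all }i\}$$
all conjugates of $y_i$ have modulus $\asymp Y_i$.

\begin{lemma}[Lower bound in any box]\label{lem:lower}
There is an integer $k_0$ such that for every thin set $Z'\subset\A(K)$ there are $Y_*$ and $d_*$ with the following property. If $\min Y_i\geq Y_*$ and $k\geq0$, then a proportion $\gg\Pi(\lambda_{\mathbf Y},k)$ of the $y\in\mathscr B(\mathbf Y)$ satisfy
$$y\notin Z',\qquad\omega_f(\pi(y))\leq k+k_0,\qquad d^2\nmid\mathfrak N(y)\text{ for all }d>d_*.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the scales.} Let $i_1<\dots<i_h$ be the indices $1\leq i<r$ with $Y_{i+1}>Y_i^{M^2}$. Put $i_0=0$ and $i_{h+1}=r$. Let $w_{-1}=1$ and $w_j=Y_{i_j+1}^{1/M}$ for $0\leq j\leq h$. For generic $y$ let $\mathfrak r_j$ be the ideal generated by $R_{J_{i_j}}(y^{(i_j)})$, so that $\mathfrak r_0$ is constant. If $Y_*$ is large then
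\begin{equation}\label{sizes}
|\mathfrak r_j|\leq w_j^{1/2}\quad(0\leq j\leq h),\qquad\|y^{(i_j)}\|,\ |\mathfrak r_j|\leq w_{j-1}^{A}\quad(1\leq j\leq h+1),
\end{equation}
where $A$ is a constant independent of $Z'$.

\emph{Step 2: a congruence class.} We construct a fixed square-free ideal $\mathfrak w$, and a class $y_0$ modulo $\mathfrak w$ that may depend on $\mathbf Y$. Enlarge $Z'$ so that it contains the non-generic points and the points at which the Galois closure of some cover $C$ has a reducible fibre. For $y\notin Z'$, every quadratic extension of $K$ inside some $K(C_{y'})$ is then of the form $K(\sqrt{\psi(y)})$, where $\psi$ belongs to a fixed finite set of polynomials dividing a power of $R$.

If $\psi$ is a constant times a square, this field does not depend on $y$. For any other $\psi$ and all large $\p$, the Lang--Weil estimates show that $\psi$ takes both square and non-square values on $\{R\neq0\}(\F_\p)$. Fix a separate such prime $\p_{\psi,j}$ for each such $\psi$ and each $1\leq j\leq r$. Choose $y_0$ modulo this prime with $R(y_0)\not\equiv0$. When $j\leq h$ and $Q_{w_{j-1}}$ exists, require in addition that $\psi(y_0)$ is a non-square if $\p_{\psi,j}$ splits in $KQ_{w_{j-1}}$, and a square otherwise.

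By \cite[Theorem 3.6.2]{SerreT}, there are infinitely many $\p$ for which the image of $Z'\cap\Lambda$ in $\Lambda/\p\Lambda$ has density at most a constant smaller than $1$. Fix one more large prime of this kind, and choose $y_0$ outside that image with $R(y_0)\not\equiv0$. Let $\mathfrak w$ be the product of all these primes.

Every $y\equiv y_0\bmod\mathfrak w$ lies outside $Z'$ and has $R(y)$ coprime to $\mathfrak w$. If $y^{(i_j)}$ is $w_{j-1}$-exceptional, then by construction $Q_{w_{j-1}}$ belongs to a fixed finite set of fields. In all cases, therefore, Lemma \ref{lem:mean} holds for $y^{(i_j)}$ and $w=w_{j-1}$ with error $O(1)$, for $1\leq j\leq h$. For $j=0$ the fields are fixed, and the same is true with $w=3$.

\emph{Step 3: the sieve.} For $0\leq j\leq h$ let $\cP_j$ be the set of $\p\nmid\mathfrak w\mathfrak r_j$ with $w_{j-1}<|\p|\leq w_j$. This set depends only on $y^{(i_j)}$. Let $\xi_j$ count the $\p\in\cP_j$ with $y\in\Omega_\p^+$, and put $\xi=\sum\xi_j$.

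Treat $j=h,\dots,0$ in turn, conditioning on $y^{(i_j)}$ and on the Poisson variables already introduced. By \eqref{sizes} and Lemma \ref{lem:slice}, we may apply Lemma \ref{lem:replace} with $w=w_j$, $\q=\mathfrak w\mathfrak r_j$ and $\cP=\cP_0\cup\dots\cup\cP_j$. It replaces the remaining coordinates by Haar distributed ones. Then $\xi_j$ is independent of $y\bmod\mathfrak w$ and of $\xi_0,\dots,\xi_{j-1}$. By Step 2, Lemma \ref{lem:bern} and \eqref{lip}, we may replace it by an independent Poisson variable of mean
$$\Delta_{J_{i_j}}\log\frac{\log w_j}{\log\max\{3,w_{j-1}\}}.$$
Each replacement costs a bounded factor, and by \eqref{telescope} the means sum to $\lambda_{\mathbf Y}+O(1)$. Hence
\begin{equation}\label{sieved}
\Pb[y\equiv y_0\bmod\mathfrak w,\ \xi\leq k]\gg\Pi(\lambda_{\mathbf Y},k).
\end{equation}

By Lemma \ref{lem:local}, an insoluble prime outside $S$ divides $\mathfrak r_{h+1}$, and so does not divide $\mathfrak w$. Thus an insoluble place that is not counted by $\xi$ is archimedean, lies in $S$, or is a divisor of some $\mathfrak r_j$ with $0\leq j\leq h+1$ of norm exceeding $w_{j-1}$. By \eqref{sizes} there are at most $k_0$ such places, with $k_0$ independent of $Z'$.

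\emph{Step 4: square divisors.} Let $\cW$ consist of the prime divisors of $\mathfrak w\mathfrak r_0$ and the primes with norm in $\bigcup_{0\leq j\leq h}(w_j,w_j^A]$. Then $\sum_{\p\in\cW}1/|\p|\ll1$, and $\omega_\cW^\flat(y)\leq\xi$ by \eqref{sizes}. Let $d\geq3$. A class modulo $d^2$ that meets $\mathscr B(\mathbf Y)$ meets it in a proportion $\gg1$ of a set
$$\{\alpha+d^2z:\|z_i\|\leq Y_i'\},\qquad\|\alpha\|\leq d^2,\qquad 3\leq Y_i'\asymp1+Y_i/d^2.$$
We have $\lambda_{\mathbf Y'}=\lambda_{\mathbf Y}+O(1+\log\log d)$. Applying Lemma \ref{lem:upper} to each class gives
$$\Pb[y\equiv y_0,\ \xi\leq k,\ d^2\mid\mathfrak N(y)]\ll d^{1/4}\,\Pb[d^2\mid\mathfrak N(y)]\,\Pi(\lambda_{\mathbf Y},k).$$
If $d^2\mid\mathfrak N(y)$, then $y\Lambda+d^2\Lambda$ has index at least $d^2$, and it is one of the $O(d^{1/4})$ ideals dividing $d^2\Lambda$. An ideal $\mathfrak b$ of $\cO_{E_i}$ has $O(Y^{d_i}/|\mathfrak b|)$ non-zero elements with $\|y_i\|\leq Y$, for every $Y>0$. Hence $\Pb[d^2\mid\mathfrak N(y)]\ll d^{-7/4}$. Summing over $d>d_*$ removes $O(d_*^{-1/2}\Pi(\lambda_{\mathbf Y},k))$ from \eqref{sieved}, which is acceptable for large $d_*$.
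\end{proof}

\section{Applying the model}

We now sum the estimates of the previous section over boxes and evaluate the resulting mixture. If $Y_i\asymp\e^{u_i/d_i}$ for all $i$, then \eqref{degree} shows that
\begin{equation}\label{slow}
\lambda_{\mathbf Y}=\lambda(\gamma)+O(\log(2+\|u-\gamma\|))\qquad(u\in\R_{\geq0}^I,\ \gamma\in\cC).
\end{equation}

\subsection*{Proof of Theorem \ref{thm:uniform}}
For $t_0\in\mathscr T$ consider the fibration $t_0^{-1}f$. It has the same function $\lambda(\gamma)$ as $f$, because translations act trivially on $\Pic X$. Lemma \ref{lem:thin} attaches to it a thin subset of $T(K)$. Let $Z_0$ be the union of the translates of these sets by the respective $t_0$, together with $(X\setminus T)(K)$.

Let $x\notin Z_0$ satisfy $H(x)\leq B$ and $\omega_f(x)\leq k$, and write $x=t_0\pi(\eta y)$ as in Lemma \ref{lem:height}(1). Rescaling a nearest point of $\cC$ shows that $\dist(u,\cC_B)\ll\dist(u,\cC)+\big|a\log B-|u|\big|$. The inequality of that lemma therefore gives, for some $c>0$,
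$$\e^{|u|}\ll B^a\|\eta\|^{-2c}\e^{-2c\dist(u,\cC_B)}.$$
The point $\eta y$ is generic for $t_0^{-1}f$. Apply Lemmas \ref{lem:local} and \ref{lem:upper} to this fibration, with $\alpha=0$, $g=\eta$, $\cW=\emptyset$ and $Y_i\asymp\e^{u_i/d_i}$. For given $t_0,\eta,u$, the number of $y$ is
$$\ll B^a\|\eta\|^{-c}\e^{-2c\dist(u,\cC_B)}\Pi(\lambda_{\mathbf Y},k)\ll B^a\|\eta\|^{-c}\int_{\cC_B}\e^{-c\|u-\gamma\|}\Pi(\lambda(\gamma),k)\,\mathrm d\gamma.$$
Here we used \eqref{lip}, \eqref{slow} and the fact that a unit ball centred on $\cC_B$ meets it in measure $\gg1$, since $\cC_B$ is a large dilate of a fixed polytope. The sum of $\e^{-c\|u-\gamma\|}$ over $u\in\Z^I$ is bounded, and $\sum_{\eta\in\Lambda^\times}\|\eta\|^{-c}$ converges by Dirichlet's unit theorem. This proves that $N_Z(B,k)\ll\cM(B,k)$.

For the other inequality, note that $\pi^{-1}(Z)$ is thin, because $\pi$ has geometrically integral fibres. Let $A$ be a large constant and let $\mathscr U$ be a maximal $1$-separated subset of $\cC_{B/A}$. For each $u\in\mathscr U$ apply Lemma \ref{lem:lower} with $Z'=\pi^{-1}(Z)$ and $Y_i=Y_*\e^{u_i/d_i}$. The resulting $y$ are $u$-balanced. By Lemma \ref{lem:height}(2) the points $x=\pi(y)$ have height at most $B$, and $x$ determines $y\Lambda$ up to $O(1)$ choices. This ideal determines $u\in\mathscr U$, and then the $u$-balanced generator $y$, up to $O(1)$ choices. Every point of $\cC_B$ is within $O(1)$ of $\mathscr U$. So \eqref{lip} and \eqref{slow} give
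$$N_Z(B,k+k_0)\gg B^a\sum_{u\in\mathscr U}\Pi(\lambda(u),k)\gg\cM(B,k),$$
as required. \qed

\begin{lemma}\label{lem:flags}
Put $\ell=\log(1+\log B)$ and $\Sigma=\{\theta\in\R_{\geq0}^b:\sum\theta_j=\ell\}$. Uniformly in $k\geq0$,
$$\cM(B,k)\asymp B^a\sum_\cF\int_\Sigma\exp\Big(\sum_j(j-1)\theta_j\Big)\,\Pi\Big(\sum_j\Delta_{F_j}\theta_j,\ k\Big)\,\mathrm d\theta.$$
\end{lemma}

\begin{proof}
In the relative interior of each non-zero face $F$ choose $\gamma_F$ with $\gamma_F\cdot L=1$. The barycentric subdivision of $\cC_B$ has one simplex for each flag. It consists of the points $\gamma=\sum_j(s_j-s_{j+1})\gamma_{F_j}$ with $\log B=s_1\geq\dots\geq s_b\geq s_{b+1}=0$. If $F_j$ is the first face of the flag on which $D$ is not identically zero, then $\gamma\cdot D\asymp s_j$. Substitute $\theta_j=\log(1+s_j)-\log(1+s_{j+1})$. Then $\lambda(\gamma)=\sum_j\Delta_{F_j}\theta_j+O(1)$, and the Jacobian is a constant multiple of $\prod_{j\geq2}(1+s_j)=\exp(\sum_j(j-1)\theta_j)$. Now use \eqref{lip}.
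\end{proof}

\subsection*{Proof of Corollary \ref{cor}}
For $k=0$ the integrand in Lemma \ref{lem:flags} is $\exp(\sum_j(j-1-\Delta_{F_j})\theta_j)$. If the largest coefficient is $\beta$ and it occurs $m$ times, then the integral has order $\e^{\beta\ell}\ell^{m-1}$. Every chain of faces extends to a flag, so the corollary follows from Theorem \ref{thm:uniform}. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
Let $k=\epsilon\ell+O(1)$, fix a flag, and let $\tau$ be the minimiser in \eqref{beta}. For active $j$ put $\alpha_j=\tau\Delta_{F_j}-\epsilon$. These $m$ numbers are distinct, because $(1-\tau)(\Delta_{F_j}-\Delta_{F_i})=j-i$ for active $i$ and $j$. The minimality of $\tau$ gives $\min\alpha_j\leq0\leq\max\alpha_j$.

Let $t$ be the sum of the $\theta_j$ with $j$ not active, and put $\Xi(\theta)=\sum_{j\text{ active}}\alpha_j\theta_j$. With $\lambda=\sum_j\Delta_{F_j}\theta_j$ we have
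\begin{gather*}
\tau\lambda-k=\Xi(\theta)+O(1+t),\\
\sum_j(j-1)\theta_j-(1-\tau)\lambda-k\log\tau=\beta_\cF\,\ell-\sum_{j\text{ not active}}c_j\theta_j+O(1),
\end{gather*}
where all $c_j>0$. By Lemma \ref{lem:tilt} there is $c>0$ such that, for large $\ell$, the integrand in Lemma \ref{lem:flags} is
$$\ll\e^{\beta_\cF\ell}\,\ell^{-1/2}\exp\big(-ct-c|\Xi(\theta)|/\sqrt\ell\big).$$
It is $\gg\e^{\beta_\cF\ell}\ell^{-1/2}$ where $t\leq1$ and $|\Xi(\theta)|\leq\sqrt\ell$.

Fix the inactive variables, so that the active ones range over a simplex of dimension $m-1$ and size $\ell-t$. Suppose first that the $\alpha_j$ take both signs. Then the hyperplane $\Xi=0$ cuts the interior of the simplex, and the integral of $\exp(-c|\Xi|/\sqrt\ell)$ is $O(\ell^{m-2}\sqrt\ell)$. Otherwise one $\alpha_j$ vanishes and the other $m-1$ have the same sign, so the integral is $O(\ell^{(m-1)/2})$. In each case the set $|\Xi|\leq\sqrt\ell$ has measure of the same order when $t\leq1$. The integral attached to $\cF$ therefore has order $\e^{\beta_\cF\ell}\ell^{\nu_\cF}$.

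This is unaffected by replacing $k$ with $k-k_0$. So Theorem \ref{thm:uniform} gives
\begin{equation}\label{almost}
N_Z(B,k)\asymp B^a\max_\cF\,(\log B)^{\beta_\cF}(\log\log B)^{\nu_\cF}\qquad(k=\epsilon\log\log B+O(1)).
\end{equation}
Taking $k=\lfloor\epsilon\log\log B\rfloor$ proves the upper bound. For the lower bound take $k=\lfloor\epsilon\log\log B^{1/2}\rfloor$. Every point counted in \eqref{almost} with $H(x)>B^{1/2}$ then satisfies \eqref{property}. By Theorem \ref{thm:uniform} the other points number $O(B^{a/2}(\log B)^{b-1})$, which is negligible. \qed

\subsection*{Proof of Proposition \ref{prop:counter}}
We start from Iskovskikh's surface \cite{Isk},
$$W:\quad y^2+z^2=(3-s^2)(s^2-2)\neq0.$$
It has points everywhere locally: take $s=3/2$ over $\R$, $s=0$ over $\Q_2$ and $s=1$ over $\Q_p$ for odd $p$. Let $V$ be a smooth projective compactification of $W\times\A^2$ on which the function $(y_1^2+z_1^2)/(3-s^2)$ extends to a morphism $f:V\to\P^1$, where $y_1,z_1$ are the coordinates on $\A^2$. Over $\Q(i)$ the generic fibre is a rational variety with a rational point. Hence $f$ is a fibration with a section over $\Q(i)$, and every fibre has a component of multiplicity one. The fibre over $0$ contains $W\times\{0\}$, so it is everywhere locally soluble.

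For all but finitely many $t\in\Q^\times$, the fibre $f^{-1}(t)$ is smooth and meets $W\times\A^2$ in a dense open set. Suppose that such a fibre is everywhere locally soluble. Then for each place $v$ there is $s\in\Q_v$ such that $t(3-s^2)$ and $t(s^2-2)$ are non-zero sums of two squares. Over $\R$ their sum is $t$, so $t>0$. For odd $p$, one of $3-s^2$ and $s^2-2$ has even valuation, so $t$ is a sum of two squares in $\Q_p$. By Hilbert reciprocity the same holds in $\Q_2$. Thus $3-s^2$ and $s^2-2$ are both sums of two squares for some $s\in\Q_2$. But the unit part of $3-s^2$ is $3$ modulo $4$ if $\mathrm{ord}_2(s)\neq0$, and $s^2-2\equiv3\bmod4$ if $\mathrm{ord}_2(s)=0$. This is a contradiction. \qed

\end{document}
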